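\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sU}{\mathsf{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{High Order Random Walks: Beyond the Product Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how slowly a high order random walk can mix, given the spectral expansion of the links of the complex. Kaufman and Oppenheim bounded the spectral gap of the walk on $k$-simplices using one-sided expansion alone. The best general result since then is the product bound of Alev and Lau. We improve it in its two standard settings, and we construct complexes that leave little room for further improvement.

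For one-sided $\lambda$-local spectral expanders we determine the worst possible gap up to a factor of $4$, for all $k$ and $\lambda$. Its order is $(\lambda+\frac1{k+2})(1-\lambda)^{k+1}$, whereas the product bound is $\frac1{k+2}(1-\lambda)^{k+1}$. We also strengthen the one-sided Decomposition Theorem of Kaufman and Oppenheim.

Under $\eta$-spectral independence the product bound gives relaxation time $O(k^{1+\eta})$. We show that this exponent is optimal if and only if $\eta$ is an integer. For every other $\eta$ we prove a smaller explicit exponent, which is within $\frac1{40}(1+\lfloor\eta\rfloor)^{-3}$ of the optimal one. For $\eta=\frac12$ the exponent drops from $\frac32$ to $\sqrt2$, and it cannot be taken below $1.411$.
\end{abstract}

\section{Introduction}

The upper random walk $M_k^+$ on a simplicial complex moves from a $k$-simplex to a random $(k+1)$-simplex containing it, and then to a random $k$-face of that simplex. Local-to-global theorems bound its spectral gap in terms of the spectral gaps of the links. They are used in agreement testing \cite{DK} and in the analysis of Glauber dynamics \cite{ALO,CLV}.

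The strongest general theorem of this kind multiplies together one loss factor from each dimension. Each factor is optimal when considered alone. The point of this paper is that, in general, a single cochain cannot be extremal in all dimensions at once. We quantify this, and obtain bounds that are optimal or nearly so.

\subsection{On links and local expansion}

Let $X$ be a finite pure $n$-dimensional weighted simplicial complex, and let $X(i)$ be its set of $i$-simplices. For $0\le i\le n-1$, let $\mu_i$ be the maximum, over $\tau\in X(i-1)$, of the second largest eigenvalue of the random walk on the one-skeleton of the link $X_\tau$. For $0\le k\le n-1$, let $C_0^k$ be the space of $k$-cochains of mean zero and put
$$\gap(M_k^+)=1-\Vert M_k^+|_{C_0^k}\Vert .$$
Its inverse is the \emph{relaxation time}. Exact definitions are in Section \ref{sec:weighted}.

\begin{definition}[Local spectral expander]
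$X$ is a \emph{one-sided $\lambda$-local spectral expander} if $\mu_i\le\lambda$ for all $i$. It is \emph{two-sided} if in addition no link walk has an eigenvalue below $-\lambda$.
\end{definition}

\begin{definition}[Spectral independence]
Let $\eta>0$ and $0<\theta<1$. We call $X$ \emph{$(\eta,\theta)$-spectrally independent at level $k$} if
$$\mu_i\le\min\Big\{\theta,\frac{\eta}{k+1-i}\Big\}\qquad(0\le i\le k).$$
\end{definition}

The second notion is the condition of Anari, Liu and Oveis Gharan \cite{ALO}, written for complexes. For the complex of a spin system with $k+2$ sites, $\gap(M_k^+)$ is the spectral gap of the Glauber dynamics.

\subsection{On the product bound and related results}

Following Kaufman and Mass \cite{KM} and Dinur and Kaufman \cite{DK}, Kaufman and Oppenheim \cite{KO} proved a Decomposition Theorem for one-sided $\lambda$-local spectral expanders. They deduced from it that $\gap(M_k^+)\ge\frac1{k+2}-\frac{k+1}2\lambda$. Alev and Lau \cite{AL} improved this to the \emph{product bound}
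\begin{equation}\label{eq:AL}
\gap(M_k^+)\ge\frac1{k+2}\prod_{i=0}^k(1-\mu_i).
\end{equation}
Under spectral independence it gives relaxation time $O_{\eta,\theta}(k^{1+\eta})$ \cite{ALO}.

A different general bound was found by Guo and Mousa \cite{GM} and by Chen, Liu and Vigoda \cite{CLV}. It is shown in \cite{GM} that it is no better than \eqref{eq:AL} whenever the $\mu_i$ are consistent with the trickling down theorem \cite{Opp}. Gotlib and Kaufman \cite{GK} refined \eqref{eq:AL} for structured cochains, with the same worst case, and Hayakawa \cite{Hay} recently rederived it in an operator setting. Better bounds are known under additional hypotheses, such as an interaction graph of bounded degree \cite{CLV} or a small matrix of influences in codimension two \cite{CL,LL}. To our knowledge, \eqref{eq:AL} has remained the best bound in terms of the $\mu_i$ alone.

\subsection{Mixing theorems and their optimality}

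Theorem \ref{thm:general} below applies to arbitrary $\mu_0,\dots,\mu_k$ and is never weaker than \eqref{eq:AL}. For local spectral expanders it gives the right order of magnitude. Define
$$\Gamma(k,\lambda)=\Big(\sum_{i=0}^{k+1}(1-\lambda)^{-i}\Big)^{-1}
=\frac{\lambda(1-\lambda)^{k+1}}{1-(1-\lambda)^{k+2}} .$$

\begin{theorem}[Mixing in local spectral expanders, see Theorem \ref{thm:general} and Proposition \ref{prop:erasure}]\label{thm:introA}
Let $k\ge0$ and $0<\lambda<1$. Every one-sided $\lambda$-local spectral expander of dimension at least $k+1$ satisfies
$$\gap(M_k^+)\ge\tfrac14\Gamma(k,\lambda)\ge\tfrac{\lambda}4(1-\lambda)^{k+1}.$$
There is a two-sided $\lambda$-local spectral expander with $\gap(M_k^+)\le\Gamma(k,\lambda)$.
\end{theorem}

The ratio of this bound to \eqref{eq:AL} is at least $(k+2)\lambda/4$. So the product bound has the right order exactly when $\lambda=O(1/k)$.

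Under spectral independence we gain in the exponent. Throughout the paper we write
$$K=1+\eta=r+\delta,\qquad r\in\mathbb N,\quad 0\le\delta<1,\qquad q(u)=u^2-(K+1)u+K(r+1),$$
and we define
\begin{equation}\label{eq:alpha}
\alpha(\eta)=\delta-\tfrac12+\sqrt{(\delta-\tfrac12)^2+r(r+1)},\qquad
\alpha_-(\eta)=r+\frac{\int_0^\delta du/q(u)}{\int_0^1du/q(u)} .
\end{equation}

\begin{theorem}[Mixing under spectral independence, see Theorems \ref{thm:SI} and \ref{thm:lower}, Proposition \ref{prop:integer} and Lemma \ref{lem:exponents}]\label{thm:introB}
Fix $\eta>0$ and $0<\theta<1$. Let $t_k$ be the supremum of the relaxation time of $M_k^+$ over all complexes that are $(\eta,\theta)$-spectrally independent at level $k$.
\begin{enumerate}
\item If $\eta$ is an integer, then $t_k=\Theta(k^{1+\eta})$.
\item Otherwise $k^{\alpha_-(\eta)-o(1)}\le t_k\le O(k^{\alpha(\eta)})$, and
$$\alpha(\eta)-\frac1{40r^3}<\alpha_-(\eta)<\alpha(\eta)\le1+\eta-\frac{\delta(1-\delta)}{2r+1}.$$
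\end{enumerate}
\end{theorem}

The two exponents are in practice closer than this estimate shows:
\begin{center}
\begin{tabular}{c|ccc}
$\eta$ & product bound & upper bound $\alpha(\eta)$ & lower bound $\alpha_-(\eta)$\\ \hline
$\eta\to0$ & $1+\eta$ & $1+\frac23\eta+O(\eta^2)$ & $1+\frac2\pi\eta+O(\eta^2)$\\
$1/2$ & $1.5$ & $\sqrt2=1.4142\ldots$ & $1.4116\ldots$\\
$3/2$ & $2.5$ & $\sqrt6=2.4494\ldots$ & $2.4489\ldots$
\end{tabular}
\end{center}
In particular, no positive value of $\eta$ forces linear relaxation time.

Finally, we bound the rest of the spectrum.

\begin{theorem}[Decomposition Theorem, see Theorem \ref{thm:decomp}]\label{thm:introC}
Let $X$ be a one-sided $\lambda$-local spectral expander, $0\le\lambda<1$. Let $U_k^j$ be the space of $k$-cochains that are lifted from dimension $j$ and orthogonal to those lifted from dimension $j-1$. There is an $M_k^+$-invariant orthogonal decomposition $C_0^k=W_k^0\oplus\dots\oplus W_k^k$ with $\dim W_k^j=\dim U_k^j$ and
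$$\Vert M_k^+|_{W_k^j}\Vert\le1-\max\Big\{\frac{j+1}{k+2},\frac\lambda4\Big\}(1-\lambda)^{k+1-j}.$$
\end{theorem}

The right hand side is at most $\frac{k+1-j}{k+2}(1+(j+1)\lambda)$. The corresponding coefficient in \cite{KO} is $\frac{k+1-j}{k+2}(1+\frac{k+j+2}2\lambda)$. The coefficient in \cite{GK}, translated to $M_k^+$, has $\frac{k+1}{(k+2)(k+1-j)}\le\frac{j+1}{k+2}$ in place of our maximum.

\paragraph{On what remains open.}
We do not determine the best constant in Theorem \ref{thm:introA}, or the exact exponent for non-integer $\eta$. Our examples for non-integer $\eta$ use very large alphabets, so they do not rule out better bounds for two-spin systems.

\subsection{On the method and its sources}

The averages of a cochain over the links of the faces of one simplex form a function on a Boolean lattice. On each level of that lattice the Laplacian of the Johnson graph has an explicit spectrum, indexed by an integer degree, whatever the complex is. Roughly speaking, equality in \eqref{eq:AL} under spectral independence would force this function to have pure degree $1+\eta$. That is impossible unless $\eta$ is an integer.

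Following the variance through the dimensions is standard \cite{AL,CLV,GM}, and so is the localization in Lemma \ref{lem:local}. Estimating the square of a Laplacian is in the spirit of the Bochner method \cite{CL}, although our Laplacian acts on the faces of a simplex and not on $X$. For the examples we use the language of subspace arrangements, as in \cite{Kas,Hay,LL}. Gaussian systems serve as extremal examples for a different problem in \cite{LL}.

\subsection{Organisation}

Section \ref{sec:weighted} fixes notation. Section \ref{sec:local} proves three inequalities between the variances of a cochain in consecutive dimensions. Section \ref{sec:main} derives the mixing and decomposition theorems from them. Section \ref{sec:examples} constructs the examples. Two auxiliary statements of that section are proved in the appendices.

\section{Weighted complexes and their random walks}\label{sec:weighted}

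A weighted complex is a finite pure $n$-dimensional complex $X$ with a probability measure of full support on $X(n)$. Draw an $n$-simplex from this measure and list its vertices in a uniformly random order $\xi_1,\dots,\xi_{n+1}$. Let $\pi_k$ be the law of $\{\xi_1,\dots,\xi_{k+1}\}$ and let $C^k=L^2(X(k),\pi_k)$. Up to a constant in each dimension, these are the weights of \cite{KO}.

For $\tau\in X(i-1)$, condition on $\{\xi_1,\dots,\xi_i\}=\tau$. Then $(\xi_{i+1},\xi_{i+2})$ is a stationary step of the walk on the link $X_\tau$. So every $g$ on the vertices of $X_\tau$ with mean zero satisfies
\begin{equation}\label{eq:link}
\E[g(\xi_{i+1})g(\xi_{i+2})\mid\tau]\le\mu_i\,\E[g(\xi_{i+1})^2\mid\tau].
\end{equation}
Expanding $\E[(\sum_{l>i}g(\xi_l))^2\mid\tau]\ge0$ shows that all eigenvalues of this walk are at least $-1/(n-i)$.

Let $d:C^k\to C^{k+1}$ be the normalized signless differential: $d\phi(\sigma)$ is the average of $\phi$ over the $k$-faces of $\sigma$. The upper and lower walks are $M_k^+=d^*d$ and $M_{k+1}^-=dd^*$. They have the same non-zero spectrum, so
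\begin{equation}\label{eq:gap}
\gap(M_k^+)=\min\Big\{\frac{\langle(I-M_{k+1}^-)f,f\rangle}{\Var f}: f\in C^{k+1}\text{ non-constant}\Big\}.
\end{equation}
We always assume that $X(k+1)$ has more than one element and that $\mu_0,\dots,\mu_k<1$.

\begin{lemma}[\cite{KO,AL}]\label{lem:updown}
$I-M_k^+\succeq\frac{k+1}{k+2}(1-\mu_k)(I-M_k^-)$ on $C^k$.
\end{lemma}

\begin{proof}
Let $\tau=\{\xi_1,\dots,\xi_k\}$ and $\phi_\tau(v)=\phi(\tau\cup\{v\})$. By \eqref{eq:link},
$$\langle(I-M_k^+)\phi,\phi\rangle=\tfrac{k+1}{k+2}\cdot\tfrac12\E\big(\phi_\tau(\xi_{k+1})-\phi_\tau(\xi_{k+2})\big)^2\ge\tfrac{k+1}{k+2}(1-\mu_k)\,\E_\tau\Var\phi_\tau ,$$
and $\E_\tau\Var\phi_\tau=\langle(I-M_k^-)\phi,\phi\rangle$.
\end{proof}

\section{Localization inside a random simplex}\label{sec:local}

\subsection{The variance profile of a cochain}

Fix $1\le N\le n+1$ and $f\in C^{N-1}$. We view $f$ as a symmetric element of the space $\mathcal H$ of all real functions of $(\xi_1,\dots,\xi_N)$, with the $L^2$ inner product. We write $T+j$ and $T-i$ for adding and removing an element.

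For $T\subseteq[N]$ let
$$Q_Th=h-\E[h\mid(\xi_i)_{i\notin T}].$$
These are orthogonal projections on $\mathcal H$, and $Q_TQ_{T'}=Q_{T'}Q_T=Q_{T'}$ for $T'\subseteq T$. Put
$$F(T)=Q_Tf,\qquad V_m=\Vert F(T)\Vert^2\ \text{ for }|T|=m,\qquad\Delta_m=V_m-V_{m-1}\ge0.$$
By symmetry $V_m$ depends only on $m$. We have
$$V_0=0,\qquad V_1=\langle(I-M_{N-1}^-)f,f\rangle,\qquad V_N=\Var f.$$
By \eqref{eq:gap}, our task is to bound $V_N/V_1$ when $N=k+2$.

\subsection{The Johnson Laplacian}

Let $\mathcal H_m$ be the space of maps from the $m$-subsets of $[N]$ to $\mathcal H$, with the inner product averaged over the subsets. Let $F_m\in\mathcal H_m$ be the restriction of $F$. The averaging operator $\sU:\mathcal H_{m-1}\to\mathcal H_m$ and its adjoint are the contractions
$$\sU G(T)=\frac1m\sum_{i\in T}G(T-i),\qquad\sU^*G(T)=\frac1{N+1-m}\sum_{j\notin T}G(T+j).$$
Define
$$\Omega G(T)=\sum_{i\in T,\,j\notin T}\big(G(T)-G(T-i+j)\big),\qquad\kappa_m=m(N+1-m).$$
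The next lemma is the classical description of the spectrum of the Johnson graph.

\begin{lemma}\label{lem:johnson}
For $1\le m\le N$ we have $\sU\sU^*=I-\Omega/\kappa_m$ on $\mathcal H_m$ and $\sU^*\sU=I-\Omega/\kappa_m$ on $\mathcal H_{m-1}$. If $r\ge0$ is an integer with $2r+1\le N$, then $(\Omega-\kappa_r)(\Omega-\kappa_{r+1})\succeq0$ on every $\mathcal H_m$.
\end{lemma}

\begin{proof}
Both $\sU\sU^*G(T)$ and $\sU^*\sU G(T)$ are averages of $\kappa_m$ terms. Each $G(T-i+j)$ with $i\in T$, $j\notin T$ occurs once, and the remaining terms equal $G(T)$. This gives the two identities.

The operators $\sU\sU^*$ and $\sU^*\sU$ have the same non-zero spectrum. By induction on $m$, the spectrum of $\Omega$ on $\mathcal H_m$ therefore lies in $\{\kappa_0,\dots,\kappa_m\}$. Now $\kappa_l=\kappa_{N+1-l}$, and $\kappa_l$ increases for $l\le(N+1)/2$. So no eigenvalue lies strictly between $\kappa_r$ and $\kappa_{r+1}$.
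\end{proof}

For $1\le m\le N$ define
$$a_m=F_m-\sU F_{m-1}\in\mathcal H_m,\qquad b_m=\sU^*F_m-F_{m-1}\in\mathcal H_{m-1},$$
and for $0\le m\le N$ let $e_m=\langle\Omega F_m,F_m\rangle$. The following proposition uses no expansion.

\begin{proposition}\label{prop:identities}
For $1\le m\le N$,
\begin{equation}\label{eq:ab}
\Vert a_m\Vert^2=\Delta_m-\frac{e_{m-1}}{\kappa_m},\qquad\Vert b_m\Vert^2=\Delta_m-\frac{e_m}{\kappa_m}.
\end{equation}
For $1\le m\le N-1$,
\begin{equation}\label{eq:second}
\Vert\Omega F_m\Vert^2\le\kappa_{m+1}^2\Vert a_{m+1}\Vert^2+\kappa_m^2\Vert b_m\Vert^2.
\end{equation}
\end{proposition}

\begin{proof}
The projections are nested, so $\langle F_m,\sU F_{m-1}\rangle=V_{m-1}$. By Lemma \ref{lem:johnson},
$$\Vert\sU F_{m-1}\Vert^2=V_{m-1}-\frac{e_{m-1}}{\kappa_m},\qquad\Vert\sU^*F_m\Vert^2=V_m-\frac{e_m}{\kappa_m}.$$
Expanding the squares gives \eqref{eq:ab}.

Let $Q$ be the orthogonal projection on $\mathcal H_m$ given by $(QG)(T)=Q_TG(T)$. Since $Q_TF(T-i)=F(T-i)$ and $Q_TF(T+j)=F(T)$, we have $Qa_m=a_m$ and $Qb_{m+1}=0$. Lemma \ref{lem:johnson} gives
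$$\sU^*a_{m+1}=b_{m+1}+\frac{\Omega F_m}{\kappa_{m+1}},\qquad\sU b_m=a_m-\frac{\Omega F_m}{\kappa_m}.$$
Apply $Q$ to the first equation and $I-Q$ to the second:
$$Q\Omega F_m=\kappa_{m+1}Q\sU^*a_{m+1},\qquad(I-Q)\Omega F_m=-\kappa_m(I-Q)\sU b_m.$$
Adding the squared norms gives \eqref{eq:second}.
\end{proof}

\subsection{Three inequalities for the profile}

For $2\le m\le N$ put $\beta_m=\frac{m-1}m(1-\mu_{N-m})$. The lower bound on link eigenvalues in Section \ref{sec:weighted} gives $\beta_m\le1$.

\begin{lemma}\label{lem:local}
For $2\le m\le N$ we have $\Vert a_m\Vert^2\le(1-\beta_m)\Delta_m$. Equivalently, $e_{m-1}\ge\beta_m\kappa_m\Delta_m$.
\end{lemma}

\begin{proof}
Let $|T|=m$ and $g_i=F(T)-F(T-i)$ for $i\in T$. Then $\Vert g_i\Vert^2=\Delta_m$ and $a_m(T)=\frac1m\sum_ig_i$. Condition on $(\xi_l)_{l\notin T}$, and let $\tau$ be the face formed by these $N-m$ vertices. Since $f$ is symmetric, $g_i=g(\xi_i)$ for a single function $g$ of mean zero on $X_\tau$. By \eqref{eq:link}, $\langle g_i,g_j\rangle\le\mu_{N-m}\Delta_m$ for $i\ne j$. Hence
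$$\Vert a_m(T)\Vert^2\le\frac{1+(m-1)\mu_{N-m}}m\Delta_m=(1-\beta_m)\Delta_m.$$
The second form follows from \eqref{eq:ab}.
\end{proof}

\begin{proposition}\label{prop:three}
For $2\le m\le N$,
\begin{align}
\beta_mV_m&\le V_{m-1},\label{eq:I}\\
(1-\mu_{N-m})(N+1-m)\Delta_m&\le(N+2-m)\Delta_{m-1}.\label{eq:II}
\end{align}
For $1\le m\le N-1$ and every integer $r\ge0$ with $2r+1\le N$,
\begin{equation}\label{eq:III}
\big[\beta_{m+1}(\kappa_m+\kappa_{m+1}+\kappa_r+\kappa_{r+1})-\kappa_{m+1}\big]\kappa_{m+1}\Delta_{m+1}\le\kappa_m^2\Delta_m+\kappa_r\kappa_{r+1}V_m.
\end{equation}
\end{proposition}

\begin{proof}
By Cauchy--Schwarz and Lemma \ref{lem:local}, $\Delta_m^2=\langle F_m,a_m\rangle^2\le(1-\beta_m)V_m\Delta_m$. So $\Delta_m\le(1-\beta_m)V_m$, which is \eqref{eq:I}.

Lemma \ref{lem:local} and $\Vert b_{m-1}\Vert^2\ge0$ give $\beta_m\kappa_m\Delta_m\le e_{m-1}\le\kappa_{m-1}\Delta_{m-1}$. Dividing by $m-1$ gives \eqref{eq:II}.

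By Lemma \ref{lem:johnson} and Proposition \ref{prop:identities},
$$(\kappa_r+\kappa_{r+1})e_m-\kappa_r\kappa_{r+1}V_m\le\Vert\Omega F_m\Vert^2\le\kappa_{m+1}^2\Delta_{m+1}+\kappa_m^2\Delta_m-(\kappa_m+\kappa_{m+1})e_m.$$
Collect the terms with $e_m$ on the left and use $e_m\ge\beta_{m+1}\kappa_{m+1}\Delta_{m+1}$. This gives \eqref{eq:III}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:I} is known, and iterating it gives \eqref{eq:AL}. Inequality \eqref{eq:II} can also be extracted from Lemma \ref{lem:updown}. Apart from the factor $1-\mu_{N-m}$, the first loses $\frac m{m-1}$ in each step and the second loses $\frac{N+2-m}{N+1-m}$. Over all $m$, either loss multiplies to $N$. We will use each inequality only on the half of the range where its total loss is at most $2$.
\end{remark}

\section{Mixing and decomposition theorems for upper random walks}\label{sec:main}

\subsection{Mixing for arbitrary local spectral gaps}

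\begin{lemma}\label{lem:iterate}
For $1\le h\le p\le N$,
\begin{equation}\label{eq:iterate}
V_p\le V_1\cdot\frac ph\prod_{m=h+1}^p\frac1{1-\mu_{N-m}}\cdot\sum_{l=1}^h\frac N{N+1-l}\prod_{m=2}^l\frac1{1-\mu_{N-m}}.
\end{equation}
If $\mu_i\le\lambda<1$ for all $i$, then
\begin{equation}\label{eq:iterate2}
V_p\le\frac{4N}{N+1}\,V_1\sum_{i=0}^{p-1}(1-\lambda)^{-i}.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:I} for $h<m\le p$ to bound $V_p$ in terms of $V_h=\sum_{l\le h}\Delta_l$. Then use \eqref{eq:II} to bound each $\Delta_l$ in terms of $\Delta_1=V_1$. This gives \eqref{eq:iterate}. For \eqref{eq:iterate2} take $h=\lceil p/2\rceil$. Then $p/h\le2$, and $N+1-l\ge(N+1)/2$ for $l\le h$. The powers of $(1-\lambda)^{-1}$ that occur are $p-h,\dots,p-1$.
\end{proof}

\begin{theorem}[Mixing of the upper walk]\label{thm:general}
For every weighted complex and every $0\le k\le n-1$,
$$\gap(M_k^+)\ge\frac1{(k+2)R}\prod_{i=0}^k(1-\mu_i),\qquad
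R=\min_{0\le t\le k+1}\frac{k+2}{k+2-t}\sum_{j=t}^{k+1}\frac1{j+1}\prod_{i=t}^{j-1}(1-\mu_i)\le1.$$
If $X$ is a one-sided $\lambda$-local spectral expander with $0\le\lambda<1$, then $\gap(M_k^+)\ge\frac14\Gamma(k,\lambda)$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:gap} and Lemma \ref{lem:iterate} with $p=N=k+2$. The first bound is \eqref{eq:iterate} with $t=N-h$ and $j=N-l$. The choice $t=k+1$ shows that $R\le1$. The second bound follows from \eqref{eq:iterate2}.
\end{proof}

\subsection{Decomposition Theorem under one-sided expansion}

For $0\le j\le k+1$, let $\mathcal N_k^j$ be the space of $\phi\in C^k$ whose conditional expectation given any $\tau\in X(j-1)$ vanishes. Thus
$$C_0^k=\mathcal N_k^0\supseteq\mathcal N_k^1\supseteq\dots\supseteq\mathcal N_k^{k+1}=0 .$$
The spaces $U_k^j=\mathcal N_k^j\ominus\mathcal N_k^{j+1}$ are those of \cite{KO}.

\begin{theorem}[Decomposition Theorem]\label{thm:decomp}
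Let $X$ be a one-sided $\lambda$-local spectral expander with $0\le\lambda<1$. For $0\le j\le k\le n-1$ put
$$c_j=\max\Big\{\frac{j+1}{k+2}(1-\lambda)^{k+1-j},\ \frac14\Gamma(k-j,\lambda)\Big\}.$$
\begin{enumerate}
\item If $\phi\in U_k^j\oplus\dots\oplus U_k^k$, then $\langle M_k^+\phi,\phi\rangle\le(1-c_j)\Vert\phi\Vert^2$.
\item There is an $M_k^+$-invariant orthogonal decomposition $C_0^k=\bigoplus_{j=0}^kW_k^j$ with $\dim W_k^j=\dim U_k^j$ and $\Vert M_k^+|_{W_k^j}\Vert\le1-c_j$. In particular, if $\phi^j$ are the components of $\phi\in C_0^k$, then
$$\langle M_k^+\phi,\phi\rangle\le\sum_{j=0}^k(1-c_j)\Vert\phi^j\Vert^2.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\ne\phi\in\mathcal N_k^j$. Take $f=\phi$, $N=k+1$ and $p=k+1-j$ in \eqref{eq:iterate2}. Then $V_p=\Vert\phi\Vert^2$, and Lemma \ref{lem:updown} gives
$$\Vert\phi\Vert^2\le4\sum_{i=1}^{k+1-j}(1-\lambda)^{-i}\,\langle(I-M_k^+)\phi,\phi\rangle .$$
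This proves (1) for the second term of the maximum.

For the first term, fix $j$, put $\rho_k=\frac{j+1}{k+2}(1-\lambda)^{k+1-j}$, and argue by induction on $k\ge j$. By Lemma \ref{lem:updown} it suffices to show that $\Vert d^*\phi\Vert^2\le(1-\rho_{k-1})\Vert\phi\Vert^2$. Since $\rho_{k-1}\le1$, this is clear if $d^*\phi=0$, which includes the case $k=j$. Otherwise $d^*\phi$ is a non-zero element of $\mathcal N_{k-1}^j$. Cauchy--Schwarz and the induction hypothesis then give
$$\frac{\Vert d^*\phi\Vert^2}{\Vert\phi\Vert^2}\le\frac{\Vert dd^*\phi\Vert^2}{\Vert d^*\phi\Vert^2}\le1-\rho_{k-1}.$$

For (2), order an orthonormal eigenbasis of $M_k^+$ on $C_0^k$ by decreasing eigenvalue. Cut it into consecutive blocks of sizes $\dim U_k^0,\dots,\dim U_k^k$, and let $W_k^j$ be their spans. The codimension of $\mathcal N_k^j$ in $C_0^k$ is $\sum_{i<j}\dim U_k^i$. So (1) and the min-max principle bound the largest eigenvalue on $W_k^j$ by $1-c_j$.
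\end{proof}

\subsection{Mixing under spectral independence}

The number $\alpha=\alpha(\eta)$ of \eqref{eq:alpha} is the positive root of
\begin{equation}\label{eq:char}
\alpha^2=(2\delta-1)\alpha+r(r+1).
\end{equation}

\begin{theorem}\label{thm:SI}
If $X$ is $(\eta,\theta)$-spectrally independent at level $k$, then
$$\gap(M_k^+)\ge c\,(k+2)^{-\alpha(\eta)},$$
where $c>0$ depends only on $\eta$ and $\theta$.
\end{theorem}

\begin{proof}
Let $N=k+2$ and $f\in C^{k+1}$. All implied constants depend only on $\eta$ and $\theta$. The hypothesis gives
$$\beta_m\ge1-\frac Km\qquad\text{and}\qquad\beta_m\ge\frac{1-\theta}2 .$$
Let $m_0\ge2K$ be a sufficiently large integer constant. By \eqref{eq:I}, $V_m=O(V_1)$ for $m\le2m_0$. So we may assume $N\ge2m_0$.

Put $z_m=m\Delta_m$ and $\varepsilon_m=m^{-2}+N^{-1}$. For $m_0\le m\le N/2$,
$$\frac{\kappa_{m+1}}{\kappa_m}=1+\frac1m+O(N^{-1}),\qquad\frac{\kappa_r}{\kappa_m}=\frac rm+O(N^{-1}),\qquad\frac{\kappa_{r+1}}{\kappa_m}=\frac{r+1}m+O(N^{-1}).$$
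In \eqref{eq:III}, replace $\beta_{m+1}$ by its lower bound $1-\frac K{m+1}$ and divide by $\kappa_m(N+1-m)=\kappa_m^2/m$. Since $\kappa_{m+1}\Delta_{m+1}=(N-m)z_{m+1}$, the coefficient of $z_{m+1}$ becomes
$$\Big(1-\frac Km\Big)\Big(2+\frac{2r+2}m\Big)-1-\frac1m+O(\varepsilon_m)=1+\frac{1-2\delta}m+O(\varepsilon_m).$$
This is at least $\frac12$ if $m_0$ is large. The right hand side becomes $z_m+\big(\frac{r(r+1)}m+O(\varepsilon_m)\big)V_m$. Therefore
\begin{align*}
z_{m+1}&\le z_m+\frac{(2\delta-1)z_m+r(r+1)V_m}m+O(\varepsilon_m)(z_m+V_m),\\
V_{m+1}=V_m+\frac{z_{m+1}}{m+1}&\le V_m+\frac{z_m}m+O(\varepsilon_m)(z_m+V_m).
\end{align*}
Let $\Phi_m=\alpha z_m+r(r+1)V_m$. By \eqref{eq:char}, the two inequalities combine to
$$\Phi_{m+1}\le\Big(1+\frac\alpha m+O(\varepsilon_m)\Big)\Phi_m .$$
We have $\sum_{m\le N}\varepsilon_m=O(1)$ and $\Phi_{m_0}=O(V_1)$. Hence $V_{\lfloor N/2\rfloor}=O(N^\alpha V_1)$. Finally, \eqref{eq:I} gives
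$$V_N\le V_{\lfloor N/2\rfloor}\prod_{N/2<m\le N}\Big(1-\frac Km\Big)^{-1}=O(N^\alpha V_1),$$
and the theorem follows from \eqref{eq:gap}.
\end{proof}

\section{Slowly mixing complexes}\label{sec:examples}

A random vector $(Y_1,\dots,Y_N)$ with finitely many values defines an $N$-partite weighted complex, whose random top simplex is $\{(i,Y_i):i\in[N]\}$. A face $\tau$ prescribes the value of $Y_S=(Y_i)_{i\in S}$ for some $S\subseteq[N]$. Let $m=N-|S|\ge2$. The functions that are constant on each part of $X_\tau$ form an invariant subspace for the link walk, with eigenvalues $1$ and $-1/(m-1)$. So for $\gamma\ge0$, the second eigenvalue of this walk is at most $\gamma$ provided that, given $\tau$,
\begin{equation}\label{eq:partite}
\Var\Big(\sum_{i\notin S}g_i(Y_i)\Big)\le(1+(m-1)\gamma)\sum_{i\notin S}\Var g_i(Y_i)\qquad\text{for all }g_i .
\end{equation}
In particular, it suffices that $g_i(Y_i)$ and $g_j(Y_j)$ always have correlation at most $\gamma$ for $i\ne j$.

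\subsection{Hiding a sign}

In the first two examples, a uniform random sign $\zeta$ is displayed on an independent random set of sites. Repeating a bit is a folklore obstruction to fast mixing, and mixtures of product-like complexes appear in \cite{LMY}. In both examples the test function $f\in C^{k+1}$ equals $\zeta$ on simplices that display the sign and $0$ on the others. It has mean zero. Its value $V_1$ is the probability that the last of the $k+2$ vertices is the only one displaying the sign.

\begin{proposition}\label{prop:erasure}
For all $k\ge0$ and $0<\lambda<1$ there is a $(k+1)$-dimensional two-sided $\lambda$-local spectral expander with $\gap(M_k^+)\le\Gamma(k,\lambda)$.
\end{proposition}

\begin{proof}
Take an integer $n\ge k+1/\lambda$. Let $Y_i=\zeta B_i$ for $1\le i\le n+1$, where the $B_i$ are independent Bernoulli variables of mean $\lambda$. Let $X$ be the $(k+1)$-skeleton of the resulting complex. Its link eigenvalues are at least $-1/(n-k)\ge-\lambda$.

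If $\tau$ displays the sign, the remaining coordinates are independent given $\tau$. Otherwise they have their unconditional law. A centered function of $Y_i$ is then $g_i=p_iY_i+p_i'(Y_i^2-\lambda)$, with $\E g_i^2\ge\lambda p_i^2$ and $\E g_ig_j=\lambda^2p_ip_j$. So all correlations are at most $\lambda$.

For the test function, $\Var f=1-(1-\lambda)^{k+2}$ and $V_1=\lambda(1-\lambda)^{k+1}$. Now apply \eqref{eq:gap}.
\end{proof}

\begin{proposition}\label{prop:integer}
Let $\eta\ge1$ be an integer and $0<\theta<1$. For every $k\ge1$ there is a complex that is $(\eta,\theta)$-spectrally independent at level $k$ and has $\gap(M_k^+)=O_{\eta,\theta}(k^{-1-\eta})$.
\end{proposition}

\begin{proof}
Let $N=k+2$, $r=1+\eta$ and $b=\lceil\eta/\theta\rceil$. Let $R$ be a uniform $r$-subset of $[N+b]$, and put $Y_i=\zeta\one[i\in R]$ for $i\le N$. Condition on $Y_S$, and let $m=N-|S|$ and $M=m+b$. Then $R\setminus S$ is a uniform subset, of known size, of an $M$-set. So the variables $Y_i^2$, $i\notin S$, are constant or have pairwise correlation $-1/(M-1)$. If the sign is still hidden, the $Y_i$ have pairwise correlation $\eta/(M-1)$ and are uncorrelated with all the $Y_j^2$. Hence all correlations are at most $\eta/(M-1)\le\min\{\theta,\eta/(m-1)\}$. The test function gives
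$$\gap(M_k^+)\le\binom b{r-1}\Big/\Big(\binom{N+b}r-\binom br\Big)=O(N^{-r}).\qedhere$$
\end{proof}

\subsection{From subspace arrangements to complexes}

For non-integer $\eta$ we first build a linear model. The next proposition turns such a model into a finite complex. It is proved in Appendix \ref{app:realize}.

\begin{proposition}\label{prop:realize}
Let $H=\bigoplus_{A\subseteq[N]}E_A$ be a direct, not necessarily orthogonal, decomposition of a finite dimensional Euclidean space. Put $H_S=\bigoplus_{A\subseteq S}E_A$. Let $\gamma_2,\dots,\gamma_N\ge0$, and assume that whenever $m=N-|S|\ge2$,
\begin{equation}\label{eq:arr}
\Big\Vert\sum_{i\in[N]\setminus S}g_i\Big\Vert^2\le(1+(m-1)\gamma_m)\sum_{i\in[N]\setminus S}\Vert g_i\Vert^2\qquad\text{for all }g_i\in H_{S+i}\ominus H_S.
\end{equation}
Then for every $f\in H\setminus H_\emptyset$ and $\varepsilon>0$ there is a finite $N$-partite weighted complex with $\mu_{N-m}\le\gamma_m+\varepsilon$ for $2\le m\le N$, and
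$$\gap(M_{N-2}^+)\le\frac{\max_i\dist(f,H_{[N]-i})^2}{\dist(f,H_\emptyset)^2}+\varepsilon .$$
\end{proposition}

We also need some facts about the exponents. They are proved in Appendix \ref{app:exponents}.

\begin{lemma}\label{lem:exponents}
Let $\eta>0$ be a non-integer. Then $q>0$ on $[0,1]$, and the following hold.
\begin{enumerate}
\item For $0<s<1$, the integral $\int_0^1u^{s-1}(1-u)^{-s}\frac{u-\delta}{q(u)}\,du$ has the sign of $r+s-\alpha_-(\eta)$.
\item $\alpha(\eta)-\frac1{40r^3}<\alpha_-(\eta)<\alpha(\eta)\le1+\eta-\frac{\delta(1-\delta)}{2r+1}$.
\end{enumerate}
\end{lemma}

\subsection{The lower bound for non-integer $\eta$}

The model below is a superposition of components indexed by an integer $x$. The variance profile of component $x$ grows like $m^{r+1}$ for $m\ll x$ and like $m^r$ for $m\gg x$. The weights are chosen so that the sum grows like $m^{r+s}$.

\begin{theorem}\label{thm:lower}
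Let $\eta>0$ be a non-integer, $0<\theta<1$ and $0<s<\alpha_-(\eta)-r$. For all large $k$ there is a finite $(k+2)$-partite complex that is $(\eta,\theta)$-spectrally independent at level $k$ and has $\gap(M_k^+)=O_{\eta,\theta,s}(k^{-r-s})$.
\end{theorem}

\begin{proof}
By continuity there is $K'=r+\delta'$ with $0<\delta'<\delta$ and $r+s<\alpha_-(K'-1)$. Let $\tilde q$ be the polynomial $q$ with $K'$ in place of $K$. Let $N=k+2$. We will choose a large integer $b\ge r+1$ independent of $N$, and then a large integer $J\ge N$.

\smallskip\noindent\emph{The arrangement.}
Consider the pairs $(R,x)$ with $R\subseteq[N+b]$, $|R|\in\{r,r+1\}$ and $x\in[J]$. Give such a pair the weight $x^{s-1}$ if $|R|=r$, and $(r+1)x^{s-2}$ if $|R|=r+1$. We work in the $L^2$ space of these weights. Let $f(R,x)=|R|-r$. Define nested spaces by
$$\mathcal L_0=\{\text{functions of }x\},\qquad\mathcal L_1=\mathcal L_0+\mathbb Rf,\qquad\mathcal L_a=\{\text{functions of }(|R|,x)\}\quad(a\ge2).$$
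For $A\subseteq[N]$ let $E_A=\one[A\subseteq R]\cdot\mathcal L_{|A|}$, and let $H$ be the sum of these spaces.

This sum is direct. Indeed, in a non-trivial linear relation take a minimal $A$ whose term is non-zero, and evaluate at the pairs with $R\cap[N]=A$. Only the term of $A$ survives there. As $b\ge r+1$, these pairs realize every value of $(|R|,x)$ with $|R|\ge|A|$, so that term is zero, a contradiction.

For $A\subseteq S\subseteq[N]$, call $\{(R,x):R\cap S=A\}$ a \emph{sector} of $S$. By M\"obius inversion and the nesting of the $\mathcal L_a$, the space $H_S$ consists of the functions that agree on each sector with some member of $\mathcal L_{|A|}$. Likewise, $H_{S+i}$ consists of the functions that agree on each sector of $S$ with some member of $\mathcal L_{|A|}+\one[i\in R]\mathcal L_{|A|+1}$. So \eqref{eq:arr} can be checked one sector at a time.

\smallskip\noindent\emph{An inequality in each sector.}
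Fix $S$ and $A$, and take norms within this sector. Put $a=|A|$, $m=N-|S|$, $M=m+b$ and $D=|R|-a$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $\mathcal L_a$. We claim that
\begin{equation}\label{eq:key}
\Vert\Pi(D\psi)\Vert^2\le K'\langle D\psi,\psi\rangle\qquad(\psi\in\mathcal L_{a+1}).
\end{equation}
For $a\ge1$ this holds because $0\le D\le r$.

Let $a=0$. By homogeneity and continuity we may assume $\psi=c(x)+f$. Put $t=M-r$, $y=t/x$ and $u=1/(1+y)$. For a fixed $x$, the sets of sizes $r$ and $r+1$ have total weights $\binom Mrx^{s-1}$ and $\binom Mrx^{s-1}y$. The contribution of $x$ to the left side of \eqref{eq:key} minus the right side is therefore $\binom Mrx^{s-1}$ times
$$\frac y{1+y}(c+r+1)^2-K'\big(rc^2+(r+1)y(c+1)^2\big),\qquad c=c(x).$$
This quadratic in $c$ has leading coefficient $-\tilde q(u)/u<0$, and its maximum is
$$K'r(r+1)\,\frac{(1-u)(u-\delta')}{\tilde q(u)} .$$
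Recall that $u=x/(x+t)$. By dominated convergence of Riemann sums in the variable $x/t$,
$$\lim_{t\to\infty}t^{-s}\sum_{x=1}^\infty x^{s-1}\frac{(1-u)(u-\delta')}{\tilde q(u)}=\int_0^1u^{s-1}(1-u)^{-s}\frac{u-\delta'}{\tilde q(u)}\,du .$$
The integral is negative by Lemma \ref{lem:exponents}. Choose $b$ so large that the series is negative for all $t\ge b-r$. For a given $N$ only finitely many $t$ occur, so we can choose $J$ such that the corresponding sums over $x\le J$ are negative too. This proves \eqref{eq:key}.

\smallskip\noindent\emph{Verification of \eqref{eq:arr}.}
In our sector, the elements of $H_{S+i}\ominus H_S$ are
$$g_i(\psi)=\Big(\one[i\in R]-\frac DM\Big)\psi+\frac1M\Pi(D\psi),\qquad\psi\in\mathcal L_{a+1}.$$
Define two non-negative quadratic forms by
$$\mathsf A(\psi)=\frac{\Vert\Pi(D\psi)\Vert^2}{M^2},\qquad\mathsf B(\psi)=\frac{\langle D(M-D)\psi,\psi\rangle}{M^2}.$$
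Given $(|R|,x)$, the set $R\setminus S$ is a uniform $D$-subset of an $M$-set. So the bilinear form $\langle g_i(\cdot),g_j(\cdot)\rangle$ is the polarization of $\mathsf A+\mathsf B$ for $i=j$, and of $\mathsf A-\frac{\mathsf B}{M-1}$ for $i\ne j$. If $b$ is large, then $(M-K)K'\le K(M-r-1)$. With \eqref{eq:key} this gives $(M-K)\mathsf A\le K\mathsf B$, that is,
$$\mathsf A-\frac{\mathsf B}{M-1}\le\frac\eta{M-1}(\mathsf A+\mathsf B).$$
Given $\psi_i$ for $i\in[N]\setminus S$, write $\psi_i=\bar\psi+\psi_i'$ with $\sum_i\psi_i'=0$. Then
\begin{align*}
\Big\Vert\sum_ig_i(\psi_i)\Big\Vert^2&=m(\mathsf A+\mathsf B)(\bar\psi)+m(m-1)\Big(\mathsf A-\frac{\mathsf B}{M-1}\Big)(\bar\psi)+\frac M{M-1}\sum_i\mathsf B(\psi_i'),\\
\sum_i\Vert g_i(\psi_i)\Vert^2&=m(\mathsf A+\mathsf B)(\bar\psi)+\sum_i(\mathsf A+\mathsf B)(\psi_i').
\end{align*}
Hence \eqref{eq:arr} holds with
$$\gamma_m=\frac1{m+b-1}\max\Big\{\eta,\frac1{m-1}\Big\}.$$
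For large $b$ this is strictly less than $\min\{\theta,\eta/(m-1)\}$ for every $m\ge2$.

\smallskip\noindent\emph{The test function.}
Since $f\in\mathcal L_1$, only the sector $A=\emptyset$ contributes to the distance from $f$ to $H_S$. Thus $\dist(f,H_S)^2=v(N+b-|S|)$, where
$$v(M)=\binom Mr\sum_{x\le J}x^{s-1}\frac{M-r}{x+M-r}.$$
As $s<1$, we have $v(b)\le v(b+1)=O(1)$ uniformly in $J$. As $J\ge N$, the terms with $x\le N$ show that $v(N+b)$ is at least a constant times $N^{r+s}$. Apply Proposition \ref{prop:realize} to the orthogonal projection of $f$ onto $H$. For small $\varepsilon$ the resulting complex is $(\eta,\theta)$-spectrally independent at level $k$, and
$$\gap(M_k^+)\le\frac{v(b+1)-v(b)}{v(N+b)-v(b)}+\varepsilon=O(N^{-r-s}).\qedhere$$
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:realize}}\label{app:realize}

\begin{proof}
After projecting onto $H\ominus H_\emptyset$, we may assume $H_\emptyset=0$. Let $P_S$ be the orthogonal projection onto $H_S$, and let $K_m=1+(m-1)\gamma_m$. Fix a basis of each $E_A$. The \emph{coordinates} of $z\in H$ are its inner products with these basis vectors, and $z_A$ denotes the block of coordinates coming from $E_A$. Thus $P_Sz$ and $(z_A)_{A\subseteq S}$ determine each other. Below, $m=N-|S|$ and $i,j$ range over $[N]\setminus S$.

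\smallskip\noindent\emph{Step 1: a Gaussian model.}
Let $Z$ be a standard Gaussian vector in $H$, and put $\Pi_i=P_{S+i}-P_S$. Assumption \eqref{eq:arr} says that $\sum_i\Pi_i\preceq K_mI$. On the Wiener chaos of order $p\ge1$, conditional expectation given $\Pi_iZ$ acts as $\Pi_i^{\otimes p}$ restricted to symmetric tensors \cite[Chapter 4]{Jan}. Since $\Pi_i^{\otimes p}\preceq\Pi_i\otimes I^{\otimes(p-1)}$, the sum of these conditional expectations has norm at most $K_m$ on functions of mean zero. The family $(\Pi_iZ)_i$ is independent of $P_SZ$. So, given any value of $P_SZ$,
\begin{equation}\label{eq:gauss}
\Var\Big(\sum_iG_i\Big)\le K_m\sum_i\Var G_i\qquad\text{whenever }G_i\text{ is a bounded function of }P_{S+i}Z.
\end{equation}

\smallskip\noindent\emph{Step 2: a finite model.}
We need a truncation that keeps almost all of the mass under every surviving conditioning. Since $H_S\cap H_{S'}=H_{S\cap S'}$, there is $0\le\rho<1$ such that
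$$\Vert P_{S'}y\Vert^2\le(1-\rho)\Vert P_{S\cap S'}y\Vert^2+\rho\Vert y\Vert^2\qquad\text{for all }S,S'\text{ and }y\in H_S.$$
Fix $0<c<1-\rho$. For a large parameter $L$ let
$$B=\{z\in H:\Vert P_Sz\Vert^2\le L^2(1-c^{|S|})\text{ for all }S\}.$$
Let $z\in B$. If $S'\not\subseteq S$ and $l=|S\cap S'|$, then $l<|S'|$ and
$$\Vert P_{S'}P_Sz\Vert^2\le L^2\big(1-(1-\rho)c^l\big)<L^2(1-c^{|S'|}).$$
If $S'\subseteq S$ and $w\perp H_S$, then $P_{S'}(P_Sz+w)=P_{S'}z$. So there is $c'>0$, independent of $L$, such that
\begin{equation}\label{eq:room}
P_Sz+w\in B\qquad\text{whenever }z\in B,\ w\perp H_S,\ \Vert w\Vert\le c'L.
\end{equation}

Let $\Lambda$ be the lattice of vectors with coordinates in $L^{-2}\mathbb Z$. Obtain $\hat Z\in\Lambda$ from $Z$ by rounding its coordinates down, so that $P_S\hat Z$ is a function of $P_SZ$. Let $Z'$ be distributed on the finite set $B\cap\Lambda$, with probabilities proportional to $e^{-\Vert z\Vert^2/2}$. All $o(1)$ terms below are uniform as $L\to\infty$. By \eqref{eq:room}, for every $S$,
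\begin{equation}\label{eq:stay}
\Pr[\hat Z\in B\mid P_SZ]=1-o(1)\qquad\text{whenever }P_S\hat Z\in P_S(B).
\end{equation}

Fix $y\in P_S(B\cap\Lambda)$. Let $\nu'$ be the law of $Z'$ given $P_SZ'=y$, and let $\hat\nu$ be the law of $\hat Z$ given $P_SZ=y$. The Gaussian density varies by a factor $1+O(1/L)$ on the lattice cell of any point of $B\cap\Lambda$. Together with \eqref{eq:stay}, this gives
$$\nu'(z)=(1+o(1))\hat\nu(z)\qquad(z\in B\cap\Lambda).$$
Now apply \eqref{eq:stay} to $S+i$. It shows that the laws of $P_{S+i}z$ under $\nu'$ and $\hat\nu$ also agree up to a factor $1+o(1)$, on the support of the former.

Let $G_i$ be a function of $P_{S+i}z$ that is centered under $\nu'$ and vanishes outside that support. Then \eqref{eq:gauss} gives
\begin{equation}\label{eq:finite}
\begin{split}
\Var_{\nu'}\Big(\sum_iG_i\Big)&\le(1+o(1))\Var_{\hat\nu}\Big(\sum_iG_i\Big)\\
&\le(K_m+o(1))\sum_i\E_{\hat\nu}G_i^2\le(K_m+o(1))\sum_i\Var_{\nu'}G_i .
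\end{split}
\end{equation}
Moreover, $Z'$ has mean zero by symmetry. The comparison for $S=\emptyset$ shows that its covariance tends to the identity.

\smallskip\noindent\emph{Step 3: a partite complex.}
We distribute each block $Z'_A$ among the sites of $A$ by additive secret sharing. Label the possible values of each block by distinct elements of a prime field $\mathbb F_p$. Let $\chi:\mathbb F_p^h\times\mathbb F_p^h\to\mathbb F_p$ be the dot product. For $t\ne0$, all Fourier coefficients of $e^{2\pi\sqrt{-1}\,t\chi/p}$ have modulus $p^{-h}$. So for large $h$, the uniform measure on each fibre of $\chi$ has all its non-trivial Fourier coefficients at most $\varepsilon$ in modulus.

Given $Z'$, independently for each $A\ne\emptyset$, choose $(v_{A,l})_{l\in A}$ uniformly among the tuples in $\mathbb F_p^{2h}$ with $\chi(\sum_{l\in A}v_{A,l})=Z'_A$. Any proper subfamily of such a tuple is uniform. Put $Y_l=(v_{A,l})_{A\ni l}$ for $l\in[N]$.

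For every $S$, the vector $Y_S$ determines $P_SZ'$, and the law of $Y_S$ given $Z'$ depends only on $P_SZ'$. Fix a value of $Y_S$. It follows that $Z'$ then has one of the laws $\nu'$ of Step 2, and that $G_i=\E[g_i(Y_i)\mid Y_S,Z']$ is a function of $P_{S+i}Z'$.

Now condition on $Z'$ as well. For $i\ne j$, the only dependence between $Y_i$ and $Y_j$ comes from the sets $A$ with $A\setminus S=\{i,j\}$. For such an $A$, the pair $(v_{A,i},v_{A,j})$ is uniform subject to its sum lying in a fixed translate of a fibre of $\chi$. These pairs are independent for different $A$. Expanding in characters shows that $g_i(Y_i)$ and $g_j(Y_j)$ have correlation at most $\varepsilon$.

By \eqref{eq:finite} and the law of total variance, given $Y_S$,
\begin{align*}
\Var\Big(\sum_ig_i(Y_i)\Big)&\le(K_m+o(1))\sum_i\Var G_i+(1+(m-1)\varepsilon)\sum_i\E\Var(g_i(Y_i)\mid Z')\\
&\le\big(1+(m-1)(\gamma_m+\varepsilon)\big)\sum_i\Var g_i(Y_i)
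\end{align*}
when $L$ is large. By \eqref{eq:partite}, the complex of $(Y_1,\dots,Y_N)$ has $\mu_{N-m}\le\gamma_m+\varepsilon$.

Finally, use the test function $\langle Z',f\rangle$ in \eqref{eq:gap}. Its variance tends to $\Vert f\Vert^2$. Since $\langle Z',P_{[N]-l}f\rangle$ is a function of $Y_{[N]-l}$, the numerator in \eqref{eq:gap} is at most
$$\frac1N\sum_{l=1}^N\E\langle Z',f-P_{[N]-l}f\rangle^2=\frac1N\sum_{l=1}^N\dist(f,H_{[N]-l})^2+o(1).\qedhere$$
\end{proof}

\section{Proof of Lemma \ref{lem:exponents}}\label{app:exponents}

\begin{proof}
We have $(K+1)^2<4K(r+1)$, so $q(u)=|z-u|^2$ for some $z$ with $\im z>0$. In particular $q>0$.

(1) Let $u$ have the Beta$(s,1-s)$ law, with density proportional to $u^{s-1}(1-u)^{-s}$. Its $l$-th moment is $s(s+1)\cdots(s+l-1)/l!$. The binomial series and analytic continuation give $\E(z-u)^{-1}=z^{s-1}(z-1)^{-s}$, with principal branches. Since $\im\frac{z-\delta}{z-u}=-\im z\cdot\frac{u-\delta}{q(u)}$,
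$$\E\frac{u-\delta}{q(u)}=-\frac1{\im z}\im\big[(z-\delta)z^{s-1}(z-1)^{-s}\big].$$
Also $\frac d{du}\arg(z-u)=\im z/q(u)$. So the number in brackets has argument
$$\im z\cdot\Big(\int_0^\delta\frac{du}{q(u)}-s\int_0^1\frac{du}{q(u)}\Big)\in(-\pi,\pi),$$
and (1) follows.

(2) Equation \eqref{eq:char} is equivalent to $(K-\alpha)(\alpha+r+1-\delta)=\delta(1-\delta)$. Hence $\alpha<K$. The second factor is then at most $2r+1$, which gives the last inequality in (2).

Now put $s=\alpha_--r$ and $s_+=\alpha-r$. By \eqref{eq:char}, $s_+$ is the positive root of $p(x)=x^2+(2r+1-2\delta)x-2r\delta$. Multiply the identity
$$(r+u)q(u)=Kr(r+1)-(u-\delta)u(1-u)$$
by $(u-\delta)/q(u)$ and take expectations under Beta$(s,1-s)$. The left side becomes $p(s)/2$, and the first term on the right vanishes by (1). Thus
\begin{equation}\label{eq:diff}
(s_+-s)(s_++s+2r+1-2\delta)=-p(s)=2\,\E\frac{(u-\delta)^2u(1-u)}{q(u)}>0 .
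\end{equation}
In particular $s<s_+$.

On $[0,1]$ the function $q$ decreases from $K(r+1)\le2Kr$ to $Kr\ge r^2$. By \eqref{eq:alpha} this gives $\frac\delta{2-\delta}\le s\le\delta$, and so $0\le\delta-s\le\frac15$. The second factor on the left of \eqref{eq:diff} therefore exceeds $2r$. Using the mean and variance of Beta$(1+s,2-s)$, and the bound $\sqrt{s(1-s)}\,|1-2s|\le\frac14$, we get
\begin{align*}
2\,\E[(u-\delta)^2u(1-u)]&=s(1-s)\Big[\frac{(1+s)(2-s)}{36}+\Big(\frac{1-2s}3-(\delta-s)\Big)^2\Big]\\
&\le\frac1{64}+\Big(\frac1{12}+\frac1{10}\Big)^2<\frac1{20}.
\end{align*}
Since $q\ge r^2$ on $[0,1]$, \eqref{eq:diff} gives $s_+-s<1/(40r^3)$.
\end{proof}

\end{document}
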